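\documentclass[11pt, a4paper, oneside, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Var}{Var}

\title[Linear cocycles over symmetric IETs]{A short proof of the ergodicity of linear cocycles over symmetric interval exchange transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Berk, Trujillo and Wu that the cocycle $a(x-1/2)$, $a\neq 0$, defines an ergodic skew product over every ergodic symmetric IET. The key step is a Denjoy--Koksma type inequality for odd functions, proved by comparing an orbit segment with its mirror image. The method also applies to all odd piecewise absolutely continuous cocycles whose derivative has non-zero mean, and it gives infinite ergodic index when the IET is weakly mixing.
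\end{abstract}

\maketitle

\section{Main results}

Let $T$ be an interval exchange transformation (IET) of $I=[0,1)$. It is called \emph{symmetric} if it places the exchanged intervals in the reverse order. A measurable function $f:I\to\R$, the \emph{cocycle}, defines the \emph{skew product}
\[
T_f:I\times\R\to I\times\R,\qquad T_f(x,r)=(Tx,\,r+f(x)).
\]
Both $T$ and $T_f$ preserve Lebesgue measure, and ergodicity always refers to this measure. The purpose of this article is to give a simple proof of the following result.

\begin{theorem}[Berk--Trujillo--Wu {\cite[Theorem 1.1]{BTW}}]\label{thm:main}
If $T$ is an ergodic symmetric IET and $f(x)=a(x-\tfrac12)$ with $a\neq0$, then $T_f$ is ergodic.
\end{theorem}

For rotations, results of this kind go back to Hellekalek and Larcher \cite{HL} and Pask \cite{Pa}. In that setting the Denjoy--Koksma inequality is available to bound Birkhoff sums. Conze and Fr\k{a}czek \cite{CF} treated piecewise linear cocycles over IETs of periodic type. For symmetric IETs, cancellations in Birkhoff sums of odd functions along special orbits were exploited in \cite{CFKU, BTU, BT, BFT}.

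The proof in \cite{BTW}, the only earlier one that we know, also uses special orbits, namely those of $\tfrac12$ and of the midpoints of the exchanged intervals. Most of the work consists in placing these points at the centers of large Rokhlin towers. This requires a study of connections, a deformation of the length vector which preserves them, and a proof that suitable induced maps are again symmetric \cite[Propositions 2.6, 3.5 and 3.6]{BTW}. Ergodicity is then deduced from the essential values criterion of \cite{CF}.

We use none of these steps. Instead we bound the Birkhoff sum of an odd function along an \emph{arbitrary} orbit segment. The bound depends only on how often the segment and its mirror image visit an interval containing its two ends (Proposition \ref{prop:DK}). It therefore applies to the towers that Katok \cite{Ka} constructed for general IETs, with no need to make them symmetric, and connections play no role. We conclude by following two nearby orbits of $T_f$ (Proposition \ref{prop:criterion}). The only outside facts used for Theorem \ref{thm:main} are Poincar\'e recurrence, Fubini's theorem and the continuity of translations in $L^1$.

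Section \ref{sc:IETs} is Katok's construction, a variant of which also appears in \cite{BTW}. Obtaining invariance from the drift of nearby orbits is an idea of Ratner \cite{Ra}, which Chaika and Robertson \cite{CR} applied to step cocycles over IETs. Proposition \ref{prop:DK} is new as far as we know, but it has two relatives. One is the classical fact that an invariant measure of a minimal IET is determined by the masses of the exchanged intervals (see \cite{Ve}), so that for a symmetric IET it equals its mirror image. The other is that return words of symmetric IETs are perfectly clustering \cite{FZ}, and hence are products of two palindromes \cite{SP}. Neither is used below.

The argument is not limited to linear cocycles. We call $f:[0,1]\to\R$ \emph{odd} if $f(1-x)=-f(x)$. We call it \emph{piecewise absolutely continuous} if, after removing finitely many points from $[0,1]$, it is a primitive of an integrable function $f'$ on each remaining interval.

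\begin{theorem}\label{thm:odd}
If $T$ is an ergodic symmetric IET and $f$ is odd and piecewise absolutely continuous with $\int_I f'\neq0$, then $T_f$ is ergodic.
\end{theorem}

For odd cocycles this contains \cite[Theorem 1.2]{BTW} and removes its assumption of unique ergodicity. That theorem is stated without oddness, although its proof refers back to the linear case, where oddness enters through \cite[Lemma 3.4]{BTW}. We do not prove it for cocycles that are not odd.

Finally, we recover \cite[Theorem 1.3]{BTW}, which is the linear case of the next statement.

\begin{theorem}\label{thm:index}
If $T$ is a weakly mixing symmetric IET and $f$ is as in Theorem \ref{thm:odd}, then $T_f$ has infinite ergodic index, that is, every Cartesian power $T_f^{\times N}$ is ergodic.
\end{theorem}

\section{Interval exchange transformations}\label{sc:IETs}

\subsection{Notations}
An IET is a bijection $T$ of $I$ that is a translation on each member of a finite partition of $I$ into intervals $I_\alpha=[l_\alpha,r_\alpha)$, $\alpha\in\A$. We put
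\[
d=\#\A,\qquad D=d+2,\qquad S_qf=\sum_{i=0}^{q-1}f\circ T^i,
\]
and we write $|E|$ for the Lebesgue measure of a set $E$ and $\chi_E$ for its indicator.

An open interval $K$ is the \emph{base of a tower of height $h$} if $T^i$ is a translation on $K$ for $0\le i<h$ and the levels $K,TK,\dots,T^{h-1}K$ are pairwise disjoint. The iterates of a point of $K$ then occupy the same position in disjoint translates of $K$, so
\begin{equation}\label{eq:separated}
|T^iz-T^jz|\ge|K|\qquad\text{for } z\in K,\quad 0\le i<j<h.
\end{equation}

\subsection{Induced IETs and Katok's towers}
The following lemma is standard. We include its proof to show that no assumption on connections is needed.

\begin{lemma}\label{lem:induced}
Let $T$ be an ergodic IET and let $J\subseteq I$ be a non-empty open interval. Up to finitely many points, $J$ is a disjoint union of at most $D$ open intervals $K$ such that the first return time to $J$ has a constant value $h_K$ on $K$, and $K$ is the base of a tower of height $h_K$. These towers cover $I$ up to a null set.
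\end{lemma}

\begin{proof}
Let $P$ consist of the $d-1$ non-zero points $l_\alpha$ and the endpoints of $J$ that lie in $I$. For each $p\in P$, remove from $J$ the first term of $p,T^{-1}p,T^{-2}p,\dots$ that belongs to $J$, if there is one. At most $D$ open intervals remain. Let $K$ be one of them. By Poincar\'e recurrence there is a least $h\ge1$ with $T^hK\cap J\neq\emptyset$.

For $0\le i<h$ the set $T^iK$ contains no $p\in P$, since otherwise $T^{-i}p$ would have been removed. For the same reason $T^hK$ contains no endpoint of $J$. By induction, $T^i$ is a translation on $K$ for $0\le i\le h$, and so the interval $T^hK$ lies in $J$. The sets $K,\dots,T^{h-1}K$ are disjoint by the minimality of $h$. Finally, $T$ maps the union of the towers into itself up to finitely many points, so this union has full measure by ergodicity.
\end{proof}

Inducing twice gives many orbit segments that almost close up and do not cluster.

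\begin{lemma}\label{lem:katok}
Let $T$ be an ergodic IET. There exist integers $q_n\to\infty$ and sets $\Xi_n\subseteq I$ with $|\Xi_n|\ge D^{-2}$ that have the following property. For every $x\in\Xi_n$ there is an open interval $J_x\subseteq I$ containing $x$ and $T^{q_n}x$ such that any open interval of length $|J_x|$ contains at most $D+1$ terms of the sequence $x,Tx,\dots,T^{q_n-1}x$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:induced} to $(0,1/n)$, and let $J$ and $h$ be the base and the height of a tower of largest measure. Then $h|J|\ge1/D$, and so $h\ge n/D$. Apply the lemma again to $J$, let $K$ be a longest of the resulting intervals, and put $q_n=h_K$. Then $|K|\ge|J|/D$ and $q_n\ge h$. The set $\Xi_n=\bigsqcup_{k=0}^{h-1}T^kK$ has measure $h|K|\ge D^{-2}$.

Let $x=T^kz$ with $z\in K$ and $0\le k<h$, and put $z'=T^{q_n}z\in J$. The interval $J_x=T^kJ$ contains $x$ and $T^{q_n}x=T^kz'$. The sequence $x,\dots,T^{q_n-1}x$ consists of the two blocks
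\[
T^kz,\dots,T^{q_n-1}z\qquad\text{and}\qquad z',\dots,T^{k-1}z'.
\]
By \eqref{eq:separated}, the points of the first block are at least $|J|/D$ apart and those of the second are at least $|J|$ apart. Hence an open interval of length $|J|$ contains at most $D$ points of the first block and at most one of the second.
\end{proof}

\section{Symmetric interval exchange transformations}

\subsection{Two reflections}
If $T$ is symmetric, then $TI_\alpha=[1-r_\alpha,1-l_\alpha)$, so $Tx=x+1-l_\alpha-r_\alpha$ for $x\in I_\alpha$. Thus $1-x$ and $Tx$ lie in the closure of $TI_\alpha$ and are symmetric about its midpoint. Let $\I(x)=1-x$, and let $\sigma$ be the map that reflects the interior of each $TI_\alpha$ about its midpoint. Ignoring finitely many points, we have the well-known factorization $T=\sigma\circ\I$. Moreover, for every $x\in I$,
\begin{equation}\label{eq:reflections}
\begin{gathered}
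\text{the interval between $1-x$ and $x$ is $\I$-invariant,}\\
\text{the interval between $1-x$ and $Tx$ is $\sigma$-invariant.}
\end{gathered}
\end{equation}

\subsection{A Denjoy--Koksma inequality for odd functions}
The next proposition is the only step that uses the symmetry. We denote by $\Var f$ the variation of $f$ on $[0,1]$.

\begin{proposition}\label{prop:DK}
Let $T$ be an ergodic symmetric IET, let $x\in I$ be outside the orbit of $0$, and let $q\ge1$. Suppose that an open interval $J\subseteq I$ contains $x$ and $T^qx$, and that at most $m$ of the $2q$ terms $T^ix$, $1-T^ix$, $0\le i<q$, lie in $J$. Then every odd function $f$ of bounded variation satisfies
\[
|S_qf(x)|\le\frac{m+1}{2}\Var f.
\]
\end{proposition}

\begin{proof}
Write $x_i=T^ix$ and consider the following step functions on $I$:
\[
U=\sum_{i=0}^{q-1}\big(\chi_{[0,x_i)}-\chi_{[0,1-x_i)}\big),\qquad
V=\sum_{i=0}^{q-1}\big(\chi_{[0,x_{i+1})}-\chi_{[0,1-x_i)}\big).
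\]
Up to sign, $\chi_{[0,u)}-\chi_{[0,v)}$ is the indicator of the interval between $u$ and $v$. Hence \eqref{eq:reflections} gives $U\circ\I=U$ and $V\circ\sigma=V$ almost everywhere. Also,
\[
V-U=\chi_{[0,x_q)}-\chi_{[0,x_0)}
\]
is, up to sign, the indicator of a subinterval of $J$.

At most $m$ of the $2q$ indicators that define $U$ are non-constant on $J$, so the oscillation of $U$ on $J$ is at most $m$. Therefore one closed interval $L\subseteq\R$ of length $m+1$ contains all the values of $U$ and of $V$ on $J$. Since $U=V$ outside $J$, we have
\[
Z:=\{y\in I\mid U(y)\notin L\}=\{y\in I\mid V(y)\notin L\}.
\]
Up to null sets, the first description shows that $Z$ is $\I$-invariant and the second that it is $\sigma$-invariant. Thus $Z$ is $T$-invariant. It is disjoint from $J$, so $|Z|=0$ by ergodicity. As $U$ vanishes near $0$, we get $0\in L$, and hence
\[
|U|\le m+1\quad\text{almost everywhere.}
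\]

Let $p_0<\dots<p_s$ be the distinct points among $x_i$, $1-x_i$, $0\le i<q$, and let $U_k$ be the constant value of $U$ on $[p_{k-1},p_k)$. Using that $f$ is odd and writing each difference as a telescoping sum, we obtain
\[
2S_qf(x)=\sum_{i=0}^{q-1}\big(f(x_i)-f(1-x_i)\big)=\sum_{k=1}^{s}U_k\big(f(p_k)-f(p_{k-1})\big).
\]
The last sum is at most $(m+1)\Var f$ in absolute value.
\end{proof}

\begin{corollary}\label{cor:bounded}
Let $T$ be an ergodic symmetric IET and let $f$ be odd and of bounded variation. Then there exist $c,M>0$, integers $q_n\to\infty$ and measurable sets $\Xi_n\subseteq I$ such that
\begin{equation}\label{eq:bounded}
|\Xi_n|\ge c\qquad\text{and}\qquad |S_{q_n}f|\le M\ \text{ on }\Xi_n.
\end{equation}
\end{corollary}

\begin{proof}
Take $q_n$ and $\Xi_n$ from Lemma \ref{lem:katok} and discard the orbit of $0$. For $x\in\Xi_n$, each of the intervals $J_x$ and $\I(J_x)$ contains at most $D+1$ terms of $x,\dots,T^{q_n-1}x$. So Proposition \ref{prop:DK} applies with $J=J_x$ and $m=2D+2$.
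\end{proof}

\section{The ergodicity criterion}

In this section $T$ need not be symmetric. We show that, for a cocycle with non-zero slope, condition \eqref{eq:bounded} alone implies ergodicity.

\subsection{Linear cocycles}

\begin{proposition}\label{prop:criterion}
Let $T$ be an ergodic IET and let $f(x)=a(x-\tfrac12)$ with $a\neq0$. If \eqref{eq:bounded} holds for some $c,M>0$, $q_n\to\infty$ and $\Xi_n\subseteq I$, then $T_f$ is ergodic.
\end{proposition}

\begin{proof}
Fix $0<t<c/(2d)$ and put $\delta_n=t/q_n$. Let $Y_n$ be the set of $x\in\Xi_n$ such that $T^ix\notin[r_\alpha-\delta_n,r_\alpha)$ for all $\alpha\in\A$ and $0\le i<q_n$. Then
\[
|Y_n|\ge c-dq_n\delta_n>c/2.
\]
For $x\in Y_n$ and $0\le i<q_n$, the points $T^ix$ and $T^ix+\delta_n$ lie in the same exchanged interval. Hence $T^i(x+\delta_n)=T^ix+\delta_n$ for $0\le i\le q_n$, and $S_{q_n}f(x+\delta_n)=S_{q_n}f(x)+at$. In other words,
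\begin{equation}\label{eq:shear}
T_f^{q_n}(x+\delta_n,\,r-at)=T_f^{q_n}(x,r)+(\delta_n,0)\qquad\text{for }x\in Y_n,\ r\in\R.
\end{equation}

Let $F$ be a bounded measurable $T_f$-invariant function, extended by zero to $\R^2$. Put $d\nu=e^{-|r|}\,dr$. Translating a non-negative function by $s$ multiplies its $\nu$-integral by at most $e^{|s|}$. By the continuity of translations in $L^1(\R^2)$, applied to $F(x,r)e^{-|r|}$,
\[
\omega(\delta):=\int_I\int_\R|F(x+\delta,r)-F(x,r)|\,d\nu(r)\,dx\longrightarrow0\qquad\text{as }\delta\to0.
\]
Using \eqref{eq:shear} and the invariance of $F$, and then changing variables by $T_f^{q_n}$, which moves $r$ by at most $M$ when $x\in Y_n$, we get
\[
\int_{Y_n}\int_\R|F(x+\delta_n,r-at)-F(x,r)|\,d\nu(r)\,dx\le e^M\omega(\delta_n).
\]
Replacing $x+\delta_n$ by $x$ changes the left-hand side by at most $e^{|at|}\omega(\delta_n)$. Thus the function $\psi(x)=\int_\R|F(x,r-at)-F(x,r)|\,d\nu(r)$ satisfies
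\begin{equation}\label{eq:psi}
\int_{Y_n}\psi\le\big(e^M+e^{|at|}\big)\,\omega(\delta_n)\longrightarrow0.
\end{equation}

If $\psi$ were positive almost everywhere, we would have $|\{\psi<\epsilon\}|<c/4$ for some $\epsilon>0$, and so $\int_{Y_n}\psi\ge\epsilon c/4$ for all $n$. Hence $\{\psi=0\}$ has positive measure. This is the set of $x$ for which $at$ is a period of $F(x,\cdot)\in L^\infty(\R)$. It is $T$-invariant up to a null set, because $F(Tx,\cdot)$ is a translate of $F(x,\cdot)$ for almost every $x$. By ergodicity, $\psi=0$ almost everywhere.

Since $t\in(0,c/(2d))$ was arbitrary, the group of translations in $r$ that preserve $F$ almost everywhere contains an interval, so it is all of $\R$. By Fubini's theorem, $F$ agrees almost everywhere with a function of $x$ alone. That function is $T$-invariant, and hence constant.
\end{proof}

\subsection{Non-linear cocycles and Cartesian powers}
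The following extension is not needed for Theorem \ref{thm:main}.

\begin{proposition}\label{prop:powers}
Let $T$ be an IET such that $T^{\times N}$ is ergodic, where $N\ge1$, and let $f$ be piecewise absolutely continuous with $a:=\int_If'\neq0$. If \eqref{eq:bounded} holds for some $c,M>0$, $q_n\to\infty$ and $\Xi_n\subseteq I$, then $T_f^{\times N}$ is ergodic.
\end{proposition}

\begin{proof}
Subdivide the exchanged intervals so that $f$ is absolutely continuous on the interior of each of them. Define $t$, $\delta_n$ and $Y_n$ as in the previous proof. For almost every $x\in Y_n$,
\[
\Delta_n(x):=S_{q_n}f(x+\delta_n)-S_{q_n}f(x)=\int_0^{\delta_n}S_{q_n}f'(x+u)\,du.
\]
Since $T$ is ergodic, the mean ergodic theorem in $L^1$ gives
\[
\epsilon_n:=\int_{Y_n}|\Delta_n-at|\le t\,\Big\|\frac1{q_n}S_{q_n}f'-a\Big\|_{L^1(I)}\longrightarrow0.
\]

Regard $T_f^{\times N}$ as a map of $I^N\times\R^N$, and let $F(\bx,\br)$ be a bounded measurable invariant function, extended by zero. Its convolutions in $\br$ with a smooth compactly supported approximate identity are invariant and converge to $F$ locally in $L^1$. We may therefore assume that $F$ is Lipschitz in $\br$, with a constant $C$ independent of $\bx$.

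Fix a standard basis vector $e_j$ of $\R^N$ and put
\begin{align*}
\omega(\delta)&=\int_{I^N}\int_{\R^N}|F(\bx+\delta e_j,\br)-F(\bx,\br)|\,d\nu^{\otimes N}(\br)\,d\bx,\\
\psi(\bx)&=\int_{\R^N}|F(\bx,\br-ate_j)-F(\bx,\br)|\,d\nu^{\otimes N}(\br).
\end{align*}
For $\bx\in Y_n^N$, the $q_n$-th iterates of $(\bx+\delta_ne_j,\,\br-\Delta_n(x_j)e_j)$ and $(\bx,\br)$ differ by $(\delta_ne_j,0)$. We use this in place of \eqref{eq:shear}, and we use the Lipschitz bound to replace $\Delta_n(x_j)$ by $at$. As $\nu(\R)=2$, the estimate \eqref{eq:psi} becomes
\[
\int_{Y_n^N}\psi\le\big(e^{NM}+e^{|at|}\big)\,\omega(\delta_n)+2^NC\epsilon_n\longrightarrow0.
\]
Since $|Y_n^N|\ge(c/2)^N$, the $T^{\times N}$-invariant set $\{\psi=0\}$ has positive measure, and hence full measure. This holds for every $j$ and all small $t>0$, so $F$ is invariant under all translations in $\br$. It is thus a $T^{\times N}$-invariant function of $\bx$ alone, and hence constant.
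\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $a(x-\tfrac12)$ is odd and has variation $|a|$. It satisfies \eqref{eq:bounded} by Corollary \ref{cor:bounded}, so $T_f$ is ergodic by Proposition \ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
A piecewise absolutely continuous function has bounded variation. Apply Corollary \ref{cor:bounded} and then Proposition \ref{prop:powers} with $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
All Cartesian powers of a weakly mixing transformation are ergodic. Apply Corollary \ref{cor:bounded} and then Proposition \ref{prop:powers} with arbitrary $N$.
\end{proof}

\end{document}
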